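# Entanglement Harvesting from Non-Thermal Hawking Radiation: An Exact Criterion via Univalent Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osawa, Nambu and Yoshimoto showed that two detector modes built only from annihilation operators ("real-particle modes") are never entangled in exactly thermal Unruh or Hawking radiation. We determine all smooth ray-tracing functions with bounded peeling rate for which this no-go theorem holds. It holds, for two modes or for any number, if and only if the inverse ray-tracing function continues to a one-to-one holomorphic map of the upper half-plane into itself. In any interval of retarded time, the same condition decides whether some pair of detector modes is more entangled than in the vacuum. If the continuation is only $K$-quasiconformal, the excess logarithmic negativity is at most $\log_2K$, and this bound is optimal. The condition is satisfied exactly by null-shell collapse and by Hawking's evaporation law up to its endpoint. It fails whenever the energy flux becomes negative, and it can fail even when the flux is always positive.

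## I. Introduction

The radiation of a collapsing star [1], the thermal bath of an accelerated observer [2] and the emission of a moving mirror [3] share one description. In each case, a ray-tracing function $v=p(u)$ relates the null coordinate in which the vacuum is prepared to the one in which the field is observed. An exponential $p$ gives exactly thermal radiation [4]. For a black hole that forms or evaporates, $p$ is not exponential and the radiation is not stationary.

The entanglement in this radiation can be probed by harvesting [5], and the partner formula [6] locates the mode that purifies a given detector mode. Osawa, Nambu and Yoshimoto [7] combined this formula with Simon's criterion [8]. They proved that two independent superpositions of Rindler annihilation operators are always separable, and concluded that real Hawking particles are not entangled with each other. Their proof concerns two modes and an exponential $p$.

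Later work has gone in two directions. Agullo *et al.* obtained a necessary and sufficient partner-overlap test for a given pair of modes [9], and constructed partners for mixed and multimode states [10]. Other authors studied particular non-thermal trajectories. Nambu and Yoshimoto [11] found numerically, for three families of mirrors and a fixed detector shape, that negative energy flux raises the negativity above its vacuum value and positive flux lowers it. Lin *et al.* [12] and Ökten *et al.* [13] computed the additional correlations among outgoing particles that appear when $p$ is not exponential. These results do not say for which $p$ the correlations amount to entanglement, since that question involves all pairs of modes at once.

We answer this question here. The no-go theorem holds precisely when $p^{-1}$ is the boundary value of a univalent (holomorphic and one-to-one) self-map of the upper half-plane $\mathbb H$. We also bound the entanglement when the condition is only approximately met. The theorem of Ref. [7] is the case in which the map is a logarithm.

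Several ingredients are known. Passive optics cannot entangle mixtures of coherent states [14]. Wolf, Eisert and Plenio [15] found the largest two-mode negativity obtainable passively from a finite Gaussian system (see also [16]), and Proposition 1(iii) is the field version of their formula. The relation between univalence and the logarithm of a difference quotient is due to Horn [17] and FitzGerald [18]. Bounding Dirichlet energies by quasiconformal maps is classical [19]. To our knowledge, the resulting classification of ray-tracing functions, its form in a time window, and its applications to collapse and evaporation are new.

Section II defines the detector modes, and Sec. III optimizes the negativity over them. Section IV derives the criterion. Section V applies it to the Unruh effect and Hawking radiation, and Sec. VI concludes. Three technical steps are given in the appendices. We set $c=\hbar=G=1$.

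## II. Outgoing Radiation and Detector Modes

We consider one chiral component of a massless scalar field, prepared in the in-vacuum. Up to a sign, the outgoing field is $\hat\phi(u)=\hat\phi_{\rm in}(p(u))$. It is observed in an open interval $W$ of retarded time, the *window*, on which $p$ is smooth and $p'>0$. We write

$$I=p(W),\qquad f=p^{-1}:I\to W,\qquad \kappa=-p''/p' .\tag{1}$$

The peeling rate $\kappa$ plays the role of an instantaneous surface gravity.

A real profile $F\in C_c^\infty(W)$ defines the operator $\hat X(F)=\sqrt2\int F\,\partial_u\hat\phi\,du$, with

$$[\hat X(F),\hat X(G)]=i\Omega(F,G),\qquad \Omega(F,G)=\int FG'\,du .\tag{2}$$

A *detector mode* is a plane of profiles on which $\Omega$ does not vanish. As in Ref. [7], modes are *independent* when their operators commute. Their supports may overlap.

Let $\sigma_0(F,G)$ be the expectation value of $\{\hat X(F),\hat X(G)\}$ in the out-vacuum, and put $\sigma_0(F)=\sigma_0(F,F)$. With $\tilde F(\omega)=\int Fe^{i\omega u}du$, Plancherel's theorem gives four standard expressions:

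$$\begin{aligned}\sigma_0(F)&=\frac1\pi\int_0^\infty\omega|\tilde F|^2d\omega=\frac1{2\pi}\iint\frac{(F(x)-F(y))^2}{(x-y)^2}\,dx\,dy\\&=-\frac1\pi\iint F'(x)F'(y)\ln|x-y|\,dx\,dy=\int_{\mathbb H}|\nabla U_F|^2 .\end{aligned}\tag{3}$$

Here $U_F$ is the bounded harmonic extension of $F$.

The radiation is a Gaussian state with zero mean. Changing variables to $v=p(u)$ in $\hat X(F)$ shows that its covariance is

$$\sigma(F)=\sigma_0(F\circ f),\tag{4}$$

where $F\circ f$ is set to zero outside $I$. Integrating the logarithmic form in Eq. (3) by parts gives

$$\sigma(F)-\sigma_0(F)=\iint F(u_1)F(u_2)N(u_1,u_2)\,du_1du_2,\qquad N=\frac1\pi\left[\frac1{(u_1-u_2)^2}-\frac{p'(u_1)p'(u_2)}{(p(u_1)-p(u_2))^2}\right].\tag{5}$$

The kernel $N$ is smooth. Its diagonal is $N(u,u)=4\mathcal F(u)$, where $\mathcal F=(\kappa^2+2\kappa')/48\pi$ is the energy flux [3].

Real-particle modes are not localized in time, so they require the whole history. We call $p$ *complete* if $W=\mathbb R$ and $\kappa$ is bounded. The interval $I$ may still end at a horizon. For complete $p$, both $\hat X$ and $\sigma$ extend continuously to the Sobolev space $H^{1/2}(\mathbb R)$ (Appendix A). In terms of the out operators $\hat a_\omega$,

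$$\hat X(F)=\frac1{\sqrt2}\int_0^\infty\left(\psi_F^*\hat a_\omega+\psi_F\hat a_\omega^\dagger\right)d\omega,\qquad\psi_F=i\sqrt{\omega/\pi}\,\tilde F,\tag{6}$$

and $\sigma_0(F,G)+i\Omega(F,G)=\int\psi_F^*\psi_G\,d\omega$. Define $J$ by $\psi_{JF}=i\psi_F$. It preserves $H^{1/2}$ and $\Omega$, and it satisfies $J^2=-1$ and $\Omega(F,JG)=\sigma_0(F,G)$.

A *real-particle mode* is a plane spanned by $F$ and $JF$. Its annihilation operator has no creation part:

$$\hat a_g=\int_0^\infty g^*(\omega)\,\hat a_\omega\,d\omega,\qquad\int_0^\infty|g|^2d\omega=1,\qquad\int_0^\infty\frac{|g|^2}{\omega}\,d\omega<\infty .\tag{7}$$

These are the modes of the no-go theorem in Ref. [7]. In a thermal state, the last condition is exactly what makes their covariance finite.

## III. Optimization over Modes and Entanglement

Let A and B be independent modes. Partial transposition replaces $\Omega=\Omega_A\oplus\Omega_B$ by $\tilde\Omega=\Omega_A\oplus(-\Omega_B)$. The logarithmic negativity is $E_N=\max(0,-\log_2\tilde\nu)$, where $\tilde\nu$ is the smaller symplectic eigenvalue of $\sigma$ with respect to $\tilde\Omega$ [20]. The pair is separable if and only if $\tilde\nu\ge1$ [8].

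Since $1/\tilde\nu$ is the norm of $\tilde\Omega$ in the inner product $\sigma$,

$$\frac1{\tilde\nu}=\max_{F,G\in A\oplus B}\frac{|\tilde\Omega(F,G)|}{\sqrt{\det\sigma[F,G]}} .\tag{8}$$

Here $\sigma[F,G]$ is the $2\times2$ Gram matrix of two linearly independent profiles. We denote the corresponding vacuum quantities by $\tilde\nu^{\rm vac}$ and $E_N^{\rm vac}$.

To compare the radiation with the vacuum, we take infima over profiles in $W$:

$$\lambda=\inf_{F\neq0}\frac{\sigma(F)}{\sigma_0(F)},\qquad\mu=\inf_{F,G}\frac{\det\sigma[F,G]}{\det\sigma_0[F,G]},\qquad\mathcal E(W)=-\tfrac12\log_2\mu .\tag{9}$$

These satisfy

$$\lambda^2\le\mu\le\lambda\le1 .\tag{10}$$

The first inequality follows from $\sigma\ge\lambda\sigma_0$. For the other two, take $H_\delta(u)=H((u-u_0)/\delta)$ with $u_0\in W$ and $\sigma_0(H)=1$. As $\delta\to0$ we have $\sigma_0(H_\delta)=1$, $\sigma_0(F,H_\delta)\to0$ and, by Eq. (5), $\sigma(H_\delta)\to1$. Thus $\lambda\le1$. The bound $\det\sigma[F,H_\delta]\le\sigma(F)\sigma(H_\delta)$ then gives $\mu\le\lambda$. In particular, $\mathcal E=0$ if and only if $\sigma\ge\sigma_0$.

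Equation (8) implies $\tilde\nu\ge\sqrt\mu\,\tilde\nu^{\rm vac}$, and therefore $E_N\le E_N^{\rm vac}+\mathcal E$. For complete $p$, this extends to $H^{1/2}$ by continuity. Independent real-particle modes have $E_N^{\rm vac}=0$, so they obey $E_N\le\mathcal E$.

We next construct modes that approach this bound. Suppose $\mu<1$, and choose $\sigma_0$-orthonormal profiles $F,G$ with $d=\det\sigma[F,G]<1$. The uncertainty relation gives $|c|\le\sqrt d$ for $c=\Omega(F,G)$. Fix $\tau$ with $\sqrt d<\tau\le1$, and suppose that two further profiles satisfy

$$\Omega(F,F^\sharp)=\Omega(G,G^\sharp)=0,\qquad\Omega(F,G^\sharp)=\Omega(F^\sharp,G)=\tau,\qquad\Omega(F^\sharp,G^\sharp)=c .\tag{11}$$

Set $F_{A,B}=(F\pm F^\sharp)/2$ and $G_{A,B}=(G\pm G^\sharp)/2$. The planes $A={\rm span}(F_A,G_A)$ and $B={\rm span}(F_B,G_B)$ are $\Omega$-orthogonal, and

$$\Omega(F_A,G_A)=\tfrac12(c+\tau)\ne0,\qquad\Omega(F_B,G_B)=\tfrac12(c-\tau)\ne0 .$$

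They are therefore independent modes with $\tilde\Omega(F,G)=\tau$. By Eq. (8),

$$\tilde\nu\le\sqrt d/\tau .\tag{12}$$

We solve Eq. (11) in two ways.

*Real-particle modes.* For complete $p$, take $\tau=1$, $F^\sharp=-JG$ and $G^\sharp=JF$. Then $G_A=JF_A$ and $G_B=-JF_B$, so both modes have the form (7).

*Modes inside the window.* Take $\tau<1$. The functionals $\Omega(F,\cdot)$ and $\Omega(G,\cdot)$ are linearly independent on $C_c^\infty(W)$, so the first four conditions in Eq. (11) can be met. To meet the fifth, add to $F^\sharp,G^\sharp$ a suitable pair of profiles supported away from all the previous ones.

Now choose nonzero profiles $H_1,H_2$ that are $\sigma_0$-orthogonal to $F$ and $G$ and are supported in two further disjoint intervals. Add $RH_1$ to $F^\sharp$ and $RH_2$ to $G^\sharp$. This changes neither Eq. (11) nor the values of $\tilde\Omega$ on the four profiles.

Let $R\to\infty$ in the basis $F,G,F^\sharp/R,G^\sharp/R$. The vacuum Gram matrix tends to the block-diagonal one of $F,G,H_1,H_2$, and the only surviving entry of $\tilde\Omega$ is $\tilde\Omega(F,G)=\tau$. Hence $\tilde\nu^{\rm vac}\to1/\tau>1$, and the pair is separable in the vacuum for large $R$.

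Letting $d\to\mu$ and $\tau\to1$ in Eq. (12) proves the following.

**Proposition 1.**

1. *Every pair of independent modes in $W$ satisfies $E_N\le E_N^{\rm vac}+\mathcal E(W)$.*
2. *If $0\le E<\mathcal E(W)$, some pair in $W$ is separable in the vacuum and has $E_N>E$ in the radiation.*
3. *For complete $p$, the supremum of $E_N$ over independent real-particle pairs equals $\mathcal E(\mathbb R)$.*

We refer to these statements as (i)–(iii). The case $\mathcal E=0$ has a further consequence for any finite number of modes. The characteristic function factorizes as

$$\langle e^{i\hat X(F)}\rangle=e^{-\sigma_0(F)/4}\,e^{-[\sigma(F)-\sigma_0(F)]/4}.\tag{13}$$

When $\sigma\ge\sigma_0$, the second factor is the characteristic function of a classical Gaussian distribution. The state is then the vacuum subjected to random displacements, which act on each mode separately. For real-particle modes, it is a mixture of products of coherent states.

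## IV. Condition for Entanglement and Its Relation with Univalent Maps

It remains to decide from $p$ whether $\sigma\ge\sigma_0$. We begin with a sufficient condition.

By a *$K$-quasiconformal continuation* of $f$ we mean a $C^1$ diffeomorphism $\Phi$ from $\mathbb H\cup I$ onto a relatively open subset of $\mathbb H\cup W$ with two properties. It equals $f$ on $I$, and the ratio of the singular values of $d\Phi$ is at most $K$. The image need not be the whole half-plane. A univalent map $\mathbb H\to\mathbb H$ with continuous boundary values $f$ on $I$ is analytic across $I$ by Schwarz reflection, so it is such a continuation with $K=1$.

Given a profile $F$, let $U$ be the harmonic extension of $F\circ f$. Truncate it by setting

$$U_\delta={\rm sgn}(U)\max(|U|-\delta,0).$$

The function $U$ is continuous, decays at infinity, and vanishes on the real axis outside a compact subset of $I$. Hence $U_\delta$ has compact support in $\mathbb H\cup I$.

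It follows that $U_\delta\circ\Phi^{-1}$, extended by zero, is a compactly supported Lipschitz function on the closed half-plane. Its boundary value is the corresponding truncation $F_\delta$ of $F$. Dirichlet's principle and a change of variables give

$$\sigma_0(F_\delta)\le\int|\nabla(U_\delta\circ\Phi^{-1})|^2\le K\int|\nabla U_\delta|^2\le K\sigma(F).\tag{14}$$

Let $\delta\to0$ and apply Fatou's lemma to the second expression in Eq. (3). We obtain $\lambda\ge1/K$, and Eq. (10) yields $\mathcal E\le\log_2K$.

For the converse, put $G=F\circ f$ and use the logarithmic form in Eq. (3) for both covariances:

$$\sigma(F)-\sigma_0(F)=\frac1\pi\iint G'(x)G'(y)\ln L(x,y)\,dx\,dy,\qquad L(x,y)=\frac{f(x)-f(y)}{x-y}.\tag{15}$$

The derivatives $G'$ are exactly the test functions on $I$ with zero integral. Thus $\mathcal E=0$ means that $\ln L$ is conditionally positive semidefinite. This forces $f$ to continue to a univalent map $\mathbb H\to\mathbb H$ [17, 18]. Appendix B gives a proof from Loewner's theorem.

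We have shown that $\mathcal E(W)=0$ is equivalent to the existence of a univalent continuation. Together with Proposition 1 and Eq. (13), this establishes our two main results.

**Theorem 1 (Exact range of the no-go theorem).** *Let $p$ be smooth with $p'>0$ on a window $W$. The following are equivalent.*

- *(a) $f=p^{-1}$ is the continuous boundary value on $I$ of a univalent map $\mathbb H\to\mathbb H$.*
- *(b) The state of every finite family of independent modes in $W$ is obtained from its vacuum state by classical random displacements.*
- *(c) No pair of independent modes in $W$ has $E_N>E_N^{\rm vac}$.*

*If $p$ is complete, they are also equivalent to each of the following.*

- *(d) Every pair of independent real-particle modes is separable.*
- *(e) Every finite family of independent real-particle modes is fully separable.*

**Theorem 2 (Approximate no-go theorem).** *If $f$ has a $K$-quasiconformal continuation, every pair of independent modes in $W$ satisfies*

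$$E_N\le E_N^{\rm vac}+\log_2K .\tag{16}$$

*If $p$ is also complete, every independent real-particle pair satisfies $E_N\le\log_2K$.*

Section V E shows that $\log_2K$ cannot be replaced by a smaller function of $K$.

## V. Application to the Unruh Effect and Hawking Radiation

### A. Rindler modes and null-shell collapse

For Rindler modes with acceleration $a$, we have $f(v)=a^{-1}\ln(av)$ on $v>0$. For Milne modes, $f(v)=-a^{-1}\ln(-av)$ on $v<0$. Each maps $\mathbb H$ univalently onto the strip $0<{\rm Im}\,u<\pi/a$. This recovers the theorem of Ref. [7].

A much larger class is defined on $v<v_H$ by

$$f'(v)=S(v_H-v),\qquad S(x)=b+\int_{[0,\infty)}\frac{d\rho(t)}{x+t},\tag{17}$$

where $b\ge0$ and $\rho$ is a positive measure for which the integral converges. Such an $S$ is called a Stieltjes function. The case $\rho=0$ is affine, so assume $\rho\ne0$.

Integrating Eq. (17) from a real point shows that, for $z\in\mathbb H$,

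$${\rm Im}\,f(z)=b\,{\rm Im}\,z-\int\arg(v_H+t-z)\,d\rho(t)>0 .$$

Also ${\rm Im}\,f'>0$ on $\mathbb H$. The quotient $(f(z_1)-f(z_2))/(z_1-z_2)$ is an average of $f'$ along a segment, so it cannot vanish. Every $f$ of the form (17) therefore satisfies condition (a).

A null shell of mass $M$ has [21]

$$f(v)=v-4M\ln\frac{v_H-v}{4M}.\tag{18}$$

This is Eq. (17) with $S(x)=1+4M/x$. It is complete, because $\kappa=4M/(4M+v_H-v)^2\le1/4M$.

**Corollary 1 (No-go theorem for collapse).** *In the radiation of a collapsing null shell, every finite family of independent real-particle modes is fully separable. This includes modes that sample the non-thermal formation stage.*

The conclusion survives a stationary greybody factor $\hat a_\omega\to t_\omega\hat a_\omega+r_\omega\hat b_\omega$, with $\hat b_\omega$ in its vacuum. This substitution only evaluates the nonnegative form $\sigma-\sigma_0$ on $t^*\psi_F$ in place of $\psi_F$.

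### B. Evaporation up to the endpoint

Evaporation is commonly modeled by setting $\kappa(u)=1/4M(u)$ [22, 23]. Hawking's law $M'=-\alpha/M^2$ then gives

$$\kappa(u)=\tfrac14\,[3\alpha(u_E-u)]^{-1/3},\qquad u<u_E .\tag{19}$$

The function $w^{-1/3}$ is Stieltjes and is integrable at $w=0$. Appendix C shows that these two properties of $\kappa$, as a function of $w=u_E-u$, imply that $f$ has the form (17).

**Corollary 2 (No-go theorem for evaporation).** *Suppose $\kappa(u)=k(u_E-u)$, where $k$ is a Stieltjes function integrable at zero. Then statements (a)–(c) hold on $W=(-\infty,u_E)$. In particular, under Hawking's law, no pair of modes supported before the endpoint has more negativity than in the vacuum.*

Within this model the result involves no adiabatic approximation, although the temperature diverges. It is also independent of what happens after $u_E$.

### C. Arbitrary slow changes of temperature

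Condition (a) requires analyticity, so irregular mass loss violates it. Theorem 2 controls the size of the violation. Assume that on $W$

$$\kappa>0,\qquad|\kappa'|\le\epsilon\kappa^2,\qquad\epsilon\sqrt{4+\pi^2}<1 .\tag{20}$$

Any given profile is supported in a compact subinterval of $W$. By cutting off $(1/\kappa)'$ just outside that subinterval, we may assume that Eq. (20) holds on $\mathbb R$ and that $\kappa$ is constant near $\pm\infty$.

In the spirit of the Ahlfors–Weill extension [24], we continue $p$ by its osculating exponential:

$$P(u+iy)=p(u)+\frac{p'(u)}{\kappa(u)}\left(1-e^{-i\theta}\right),\qquad0\le\theta=\kappa(u)y<\pi .\tag{21}$$

At fixed $u$, this traces the upper semicircle with endpoints $p$ and $p+2p'/\kappa$. The left endpoint increases with $u$. The right endpoint has derivative $-p'(1+2\kappa'/\kappa^2)<0$. The semicircles are thus strictly nested. Near $u=-\infty$ and $u=+\infty$ their centers are fixed, and their radii tend to $\infty$ and $0$, respectively. Hence $P$ is a bijection onto $\mathbb H\cup p(\mathbb R)$.

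Differentiating with respect to $z=u+iy$ gives

$$\partial_zP=p'e^{-i\theta}\left(1+\frac\beta2\right),\qquad\partial_{\bar z}P=p'e^{-i\theta}\frac\beta2,\qquad\beta=\frac{\kappa'}{\kappa^2}\left(1+i\theta-e^{i\theta}\right).\tag{22}$$

On $[0,\pi]$ we have $|1+i\theta-e^{i\theta}|^2=(1-\cos\theta)^2+(\theta-\sin\theta)^2\le4+\pi^2$, so $|\beta|<1$. Therefore $P$ is a diffeomorphism, and the ratio of its singular values is

$$\frac{|2+\beta|+|\beta|}{|2+\beta|-|\beta|}\le\frac1{1-|\beta|}.$$

Applying Eq. (14) with $\Phi=P^{-1}$ gives the following bound.

**Corollary 3 (Slow evolution).** *Under the assumptions (20),*

$$\mathcal E(W)\le-\log_2\left(1-\epsilon\sqrt{4+\pi^2}\right).\tag{23}$$

For $\kappa=1/4M$ one can take $\epsilon=4\sup|M'|$. At the Hawking rate, this is of the order of the inverse of the smallest black hole entropy reached in $W$. The bound has no other dependence on the length of the window or on the total mass lost.

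### D. Cases in which the no-go theorem fails

Suppose $\mathcal E(W)=0$. By Theorem 1, $p$ is real-analytic. If also $I=\mathbb R$, then $f$ is an injective entire function and hence affine.

Moreover, the kernel $N$ of Eq. (5) is positive semidefinite, so $\mathcal F\ge0$. If $\mathcal F(u_0)=0$, the Cauchy–Schwarz inequality gives $N(u,u_0)=0$ for all $u$. This says that the smooth function

$$\frac{p'(u_0)}{p(u)-p(u_0)}-\frac1{u-u_0}$$

is constant. Then $p$ is a Möbius map and the flux vanishes identically.

**Corollary 4.** *We have $\mathcal E(W)>0$ in each of the following cases:*

- *$p$ is not real-analytic on $W$;*
- *the flux is negative or zero somewhere in $W$, without vanishing identically;*
- *$W=I=\mathbb R$ and $p$ is not affine.*

*If $p$ is complete, some pair of real-particle modes is then entangled.*

The first case covers every nontrivial compactly supported deformation of the thermal trajectory, such as those of Ref. [13]. The second shows that negative flux always permits the enhancement found numerically in Ref. [11], for a suitable pair of modes.

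The third covers mirrors that start from and return to inertial motion, as in the vacuum fluctuation scenario [6, 25]. The corollary of Ref. [7] for that scenario keeps only particles that originate from Milne modes. We see that this restriction cannot be removed.

Positive flux does not guarantee the no-go theorem. The mirror $p(u)=-a^{-1}\ln(1+e^{-au})$ of Ref. [11] has positive flux at all times. However, $f'(v)=1/(1-e^{av})$ has a pole at $v=2\pi i/a$, so $\mathcal E(W)>0$ in every window. This mirror and the null shell both begin at rest and end with thermal emission, but only the null shell obeys the no-go theorem.

### E. Analytic demonstrations

*A sharp threshold.* Consider the complete trajectory

$$p(u)=-e^{-\kappa_1u}-e^{-\kappa_2u},\qquad\kappa_1>\kappa_2>0,\tag{24}$$

whose peeling rate falls from $\kappa_1$ to $\kappa_2$. Put $n=\kappa_1/\kappa_2-1$, $\zeta=-\kappa_2u$ and $\xi=\ln(-v)$. Then

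$$\xi=h(\zeta)=\zeta+\ln(1+e^{n\zeta}).$$

After reflection in the real axis, condition (a) asks that $h^{-1}$ continue univalently from the strip $0<{\rm Im}\,\xi<\pi$ into $\mathbb H$.

In the variable $e^{n\zeta}$, the function $h$ is a Schwarz–Christoffel map. It sends $0<{\rm Im}\,\zeta<\pi/n$ conformally onto the strip $0<{\rm Im}\,\xi<\pi+\pi/n$, with a leftward half-line at height $\pi/n$ removed. The tip of this slit is the image of the critical point $e^{n\zeta}=-1/(n+1)$.

For $n\le1$, the required strip lies below the slit and (a) holds. For $n>1$, it contains the tip, where $(h^{-1})'$ diverges. Real particles are therefore entangled **if and only if $\kappa_1>2\kappa_2$**.

To compare with the flux, write $\kappa=\kappa_2(1+ns)$, where $0<s<1$ and $s'=-n\kappa_2s(1-s)$. Then

$$48\pi\mathcal F=\kappa_2^2\left[1-2n(n-1)s+3n^2s^2\right].$$

This is always positive when $\kappa_1<(2+\sqrt3)\kappa_2$. Entanglement thus sets in at a smaller ratio $\kappa_1/\kappa_2$ than negative flux does.

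*A lower bound and optimality.* Let $p$ be linear on each side of a compact interval, and put $\ell=\int\kappa\,du$. After rescaling $v$, the slopes of $f$ are $1$ in the past and $e^\ell$ in the future. For $A\in C_c^\infty(\mathbb R)$ and real $\eta$, take

$$F(u)=A(\ln|u|)\quad(u<0),\qquad F(u)=A(\ln u+\eta)\quad(u>0).$$

The logarithm maps $\mathbb H$ to a strip of width $\pi$. Evaluating the Dirichlet energy there gives

$$\sigma_0(F)=\frac1\pi\int_{-\infty}^\infty\frac{s(\cosh\pi s-\cos\eta s)}{\sinh\pi s}\,|\tilde A(s)|^2ds .\tag{25}$$

Replace $F(u)$ by $F(u/R)$ and let $R\to\infty$. Then $\sigma_0$ is unchanged, while $\sigma$ tends to Eq. (25) with $\eta$ replaced by $\eta+\ell$.

Next take $A(x)=A_0(x/\Lambda)$ with $\Lambda\to\infty$. Equation (25) becomes asymptotic to $(\pi^2+\eta^2)(\pi\Lambda)^{-1}\int A_0'^2\,dx$. Letting $A_0$ range over a two-dimensional space, we find

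$$\sqrt\mu\le\min_\eta\frac{\pi^2+(\eta+\ell)^2}{\pi^2+\eta^2}=\frac1{K_\ell},\qquad K_\ell=\exp\left(2\,{\rm arsinh}\frac{|\ell|}{2\pi}\right).\tag{26}$$

Every such mirror therefore has $\mathcal E\ge\log_2K_\ell$, which grows as $2\log_2(|\ell|/\pi)$ for large total redshift.

Finally, let $\chi$ be a smooth step from $0$ to $1$, constant outside a compact interval, and define

$$\Phi(e^{x+i\theta})=\exp\left[x+\ell\,\chi(x/\Lambda)(1-\theta/\pi)+i\theta\right],\qquad0\le\theta\le\pi .$$

For large $\Lambda$ this is a diffeomorphism that equals the identity near $0$. Its boundary value is an $f$ of the kind just considered. In the coordinates $(x,\theta)$, its differential is a shear of size at most $|\ell|/\pi$, up to $O(1/\Lambda)$. The supremum of its singular-value ratio therefore tends to $K_\ell$.

Hence, whenever $K>K_\ell$, some mirror with a $K$-quasiconformal continuation has $\mathcal E\ge\log_2K_\ell$. Since $K_\ell$ takes every value in $[1,\infty)$, the bound of Theorem 2 is optimal.

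## VI. Conclusion

We have replaced exact thermality in the no-go theorem of Ref. [7] by a necessary and sufficient condition: the inverse ray-tracing function must continue to a univalent self-map of the upper half-plane. When it does, the radiation is the vacuum plus classical noise. When it does not, the radiation entangles some pair of modes that is separable in the vacuum, and any quasiconformal continuation bounds the amount.

Null-shell collapse and Hawking's evaporation law satisfy the condition exactly. Other slow histories violate it by at most $O(\sup|\kappa'|/\kappa^2)$. A complete, non-inertial history without a horizon always produces entangled real particles.

These results concern linear detector modes of a free chiral field with a prescribed ray-tracing function. They do not cover time-dependent backscattering or fluctuations of the geometry. The statements about real-particle modes require a complete history. For a history specified only up to the evaporation endpoint, the result is the comparison with the vacuum in Theorem 1(b) and (c).

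## Appendix A: Continuity of the covariance

Let $|\kappa|\le\kappa_0$ on $\mathbb R$, so that $p'$ changes by at most a factor $e^{\kappa_0}$ over a unit interval. Put $G=F\circ f$, and split the double integral of $(G(v_1)-G(v_2))^2/(v_1-v_2)^2$ into two regions.

In the first region, $v_i=p(u_i)$ with $|u_1-u_2|\le1$. The mean value theorem gives

$$\frac{p'(u_1)p'(u_2)}{(p(u_1)-p(u_2))^2}\le\frac{e^{2\kappa_0}}{(u_1-u_2)^2},$$

so this region contributes at most $e^{2\kappa_0}\sigma_0(F)$ to $\sigma(F)$.

In the remaining region, use $(G(v_1)-G(v_2))^2\le2G(v_1)^2+2G(v_2)^2$, together with

$$p'(u)\int_{v\notin[p(u-1),\,p(u+1)]}\frac{dv}{(v-p(u))^2}\le2e^{\kappa_0}.$$

Adding the two contributions gives

$$\sigma(F)\le e^{2\kappa_0}\sigma_0(F)+\frac{4e^{\kappa_0}}\pi\int F^2du .$$

Thus $F\mapsto F\circ f$ extends to a bounded map from $H^{1/2}$ to the in one-particle space. Since $\int F^2du=\int_0^\infty|\psi_F|^2\omega^{-1}d\omega$, this covers all the modes (7).

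## Appendix B: From conditional positivity to univalence

We use Loewner's theorem [26] in the following form. If $f\in C^1(I)$ and the kernel $L$ of Eq. (15) is positive semidefinite, then $f$ extends holomorphically to $D=\mathbb C\setminus(\mathbb R\setminus I)$ as

$$f(z)=a+bz+\int_{\mathbb R\setminus I}\left(\frac1{t-z}-\frac t{1+t^2}\right)d\nu(t),\qquad a\in\mathbb R,\quad b\ge0,\quad\nu\ge0 .$$

Assume $\sigma\ge\sigma_0$. Approximating point masses in Eq. (15) gives $\sum c_ic_j\ln L(x_i,x_j)\ge0$ whenever $\sum c_i=0$. Fix $x_0\in I$ and define

$$Q(x,y)=\frac{L(x,y)L(x_0,x_0)}{L(x,x_0)L(x_0,y)},\qquad C=\ln Q .$$

Adding the point $x_0$ with weight $-\sum c_i$ shows that $C$ is positive semidefinite. By the Schur product theorem, so are $Q=e^C$ and $Q-C=1+C^2/2+\cdots$. Hence $L$ is positive semidefinite, and Loewner's theorem applies.

Since $f$ is not constant, it maps each open half-plane into itself. Consequently $L(z,x_0)\ne0$ on $D$. In addition,

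$$L(z,\bar w)=b+\int\frac{d\nu(t)}{(t-z)(t-\bar w)}$$

is positive semidefinite on $D$, and therefore so is $Q(z,\bar w)$.

Let $\mathcal K$ be the reproducing kernel Hilbert space of $Q$. It consists of holomorphic functions on $D$, and its kernel vectors obey $\langle k_z,k_w\rangle=Q(z,\bar w)$. By the identity theorem, the vectors $k_x$ with $x\in I$ span a dense subspace.

Because $C$ and $Q-C$ are positive semidefinite on $I$, there is an operator $0\le T\le1$ on $\mathcal K$ with $\langle k_x,Tk_y\rangle=C(x,y)$. The function $\langle k_z,Tk_{\bar w}\rangle$ is holomorphic in each variable. Applying the identity theorem in each variable gives

$$Q(z,w)=\exp\langle k_z,Tk_{\bar w}\rangle\ne0\qquad(z,w\in D).$$

Thus $L(z,w)$ never vanishes, and $f$ is one-to-one on $D$.

## Appendix C: Derivation for the evaporation law

We use two standard facts [27, Chaps. 2 and 7]. A nonnegative function on $(0,\infty)$ is Stieltjes if and only if it extends holomorphically to $\mathbb C\setminus(-\infty,0]$ with nonpositive imaginary part on $\mathbb H$. Also, a finite pointwise limit of Stieltjes functions is Stieltjes.

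If a nonzero Stieltjes function is integrable at $0$, its primitive is $bz+\int\ln(1+z/t)\,d\rho(t)$. This primitive is positive on $(0,\infty)$ and maps $\mathbb H$ into $\mathbb H$.

Let $k\not\equiv0$ be as in Corollary 2, and rescale $v$ so that $p'\to1$ at $u_E$. In terms of $w=u_E-u$ and $x=v_H-v$, the ray-tracing relation is

$$x=\int_0^w\exp\left(\int_0^sk\right)ds .\tag{C1}$$

Its inverse $w_*(x)$ is a fixed point of the map

$$(\mathcal Tw)(x)=\int_0^x\frac{dy}{1+\int_0^yk(w(s))\,ds}.$$

It is the only positive fixed point. Indeed, any such fixed point satisfies $(1/w')'=k(w)$ and $w'(0)=1$. Hence $\ln(1/w')=\int_0^wk$, which gives Eq. (C1).

Since $k$ is nonincreasing, $\mathcal T$ preserves order. Start from $w_0(x)=x$ and set $w_{j+1}=\mathcal Tw_j$. We have $w_*\le w_0$ and $\mathcal Tw_0\le w_0$, so

$$w_*\le w_{j+1}\le w_j,\qquad k(w_j)\le k(w_*).$$

The function $k(w_*)$ is integrable at $0$, with primitive $1/w_*'-1$. By dominated convergence, $w_j$ decreases to a fixed point, which must be $w_*$, and $w_j'\to w_*'$ pointwise.

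Suppose $w_j'$ is Stieltjes, as it is for $j=0$. Then $w_j$ maps $\mathbb H$ into $\mathbb H$, so $k\circ w_j$ is Stieltjes. Its primitive again maps $\mathbb H$ into $\mathbb H$. Therefore $w_{j+1}'=(1+\int_0^xk\circ w_j)^{-1}$ is Stieltjes.

Passing to the limit, $w_*'$ is Stieltjes. Since $f'(v)=w_*'(v_H-v)$, the function $f$ has the form (17).
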